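\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\red}{\mathrm{red}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmain}{Theorem \ref{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
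\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}

\title{From Manin--Mumford to Mordell--Lang in positive characteristic: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\subsubsection*{Abstract}
We give an elementary proof of Corpet's theorem, which reduces the Mordell--Lang conjecture for semi-abelian varieties in characteristic $p$ to the Manin--Mumford conjecture. The required torsion points are constructed directly, as differences of canonical lifts of points over finite fields.
\end{quotation}

\section*{Introduction}

Our purpose is to give a short proof that the Manin--Mumford conjecture implies the Mordell--Lang conjecture in positive characteristic. This implication was suggested by Pillay. R\"ossler \cite{RosA} proved it for finitely generated subgroups of abelian varieties over function fields of curves, and Corpet \cite{Cor} proved it in general. Both use jet schemes, the Weil estimates for the eigenvalues of Frobenius, and results of Pink and R\"ossler \cite{PR} on subvarieties invariant under an isogeny. We need none of these. They are replaced by one identity coming from the Verschiebung, a uniqueness statement which follows from Nakayama's lemma, and a count in a finite group.

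\bigskip

Throughout, fields have characteristic $p>0$, a subvariety is a geometrically integral closed subscheme, and density refers to the Zariski topology. Let $A$ be a semi-abelian variety over a field $L$, that is, an extension of an abelian variety by a torus. For a subgroup $\Ga\subset A(L)$ we put
\[\Ga'=\{x\in A(\ov L)\mid mx\in\Ga\text{ for some integer $m$ prime to }p\}.\]

\begin{defi}
Let $X$ be a subvariety of a semi-abelian variety $A$ over an algebraically closed field $F$, and let $C$ be its reduced stabilizer. Following \cite{Cor}, we call $X$ \emph{isotrivial up to quotient} if $X/C$ is a translate of $h(Y_F)$, where $Y$ is a subvariety of a semi-abelian variety $G$ over $\ov\F_p$ and $h:G_F\to A/C$ is a homomorphism with finite kernel.
\end{defi}

For $F$, $A$ and $X$ as in this definition, the two conjectures are the following theorems.

\begin{thm}[Manin--Mumford; Pink--R\"ossler \cite{PR}, Scanlon \cite{Scan}]\label{MM}
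If the torsion points lying on $X$ are dense in $X$, then $X$ is isotrivial up to quotient.
\end{thm}

\begin{thm}[Mordell--Lang; Hrushovski \cite{Hru}]\label{ML}
The same conclusion holds if $X\cap\Ga'$ is dense in $X$ for some finitely generated subgroup $\Ga\subset A(F)$.
\end{thm}

\begin{note}
Hrushovski's proof is model-theoretic, as are the later reductions of Benoist, Bouscaren and Pillay \cite{BBP1,BBP2}. Ziegler \cite{Zie} treats finitely generated groups using formal schemes, completely slope divisible $p$-divisible groups and the classification of \cite{PR}. R\"ossler \cite{RosC} treats smooth subvarieties of abelian varieties using Langer's theorem on strongly semistable sheaves. Wisson's proof \cite{Wis} of a $v$-adic refinement takes the results of \cite{RosA} as input.
\end{note}

We prove the following result, without using either theorem above. It is the main theorem of \cite{Cor}, where it is stated for finite extensions $L$ of $\ov\F_p((t))$.

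\begin{thmain}
Let $A$ be a semi-abelian variety over a field $L$ of characteristic $p>0$, let $X\subset A$ be a subvariety, and let $\Ga\subset A(L)$ be a finitely generated subgroup. Assume that, for every extension $L'/L$ and every $Q\in A(L')$, the torsion points of $A(L')$ lying on $X_{L'}+Q$ are not dense in $X_{L'}+Q$. Then $X\cap\Ga'$ is not dense in $X_{\ov L}$.
\end{thmain}

Here is how Theorem \ref{ML} then follows from Theorem \ref{MM}. If $X\cap\Ga'$ is dense, some translate $X_{L'}+Q$ contains a dense set $T$ of torsion points. As $F$ is algebraically closed, $T\subset A(F)$, and the closure $Y$ of $T$ in $A$ has the same dimension as $X$. The $F$-scheme $\bigcap_{\tau\in T}(X-\tau)$ has the $L'$-point $-Q$, so it has an $F$-point $a$. Then $Y+a\subset X$, hence $Y+a=X$, and we apply Theorem \ref{MM} to $Y$.

\bigskip

In Section 1 we reduce to the case of a trivial stabilizer and spread $X$ out over a ring of power series with coefficients in $\ov\F_p$. In Section 2 we define \emph{horizontal lifts} of points of the special fiber. A smooth point has at most one such lift, and it has one if $X\cap\Ga'$ is dense. Uniqueness forces these lifts to commute with the Galois action, and in Section 3 we deduce that any two of them differ by a torsion point.

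Several ingredients are borrowed. Passing to a coset of $p^n\Ga'$ and descending along Frobenius is the method of Abramovich and Voloch \cite{AV}. The study of $p^n$-divisible lifts of points of $X$, under a hypothesis which forces its stabilizer to be finite, goes back to Raynaud \cite{Ray} in mixed characteristic. Our maps $\mu_n$ are a variant of the maps ``$p^n$'' of \cite{RosA,Cor}, familiar from Drinfeld's proof of the Serre--Tate theorem \cite{Katz}. The idea that an infinitely $p$-divisible point with finite Frobenius orbit is torsion is R\"ossler's \cite{RosB}; we obtain what we need from the classical comparison of point counts under an isogeny \cite{Lang}. What is new, as far as we know, is the uniqueness statement (Proposition \ref{unique}) and its use to make the Frobenius orbits finite.

\section{Models with trivial stabilizer}

In this section $F$ is algebraically closed, $A$ is a semi-abelian variety over $F$, $X\subset A$ is a subvariety and $\Ga\subset A(F)$ is a finitely generated subgroup. Intersections of subschemes are always scheme-theoretic.

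\subsection{Quotient by the stabilizer}

Let $H=\Stab(X)$ be the closed subgroup scheme of $A$, possibly non-reduced, whose $S$-points are the $a\in A(S)$ with $X_S+a=X_S$ \cite[Exp.~VIII, 6.5]{SGA3}. We have
\begin{equation}\label{stab}
H=\bigcap_{x\in X(F)}(X-x).
\end{equation}
Indeed, since $X$ is reduced, a local function on $X_S$ which vanishes along all the constant sections $x\in X(F)$ is zero. So an $S$-point $a$ of the right-hand side satisfies $X_S+a\subset X_S$. For noetherian $S$ this is an equality, because the descending chain $(X_S+ja)_{j\geq0}$ is stationary.

The quotient $A/H$ is semi-abelian and the map $\pi:A\to A/H$ is faithfully flat. By descent, $X=\pi^{-1}(Y)$ for a subvariety $Y=X/H$ of $A/H$. Since $\pi^{-1}(\Stab(Y))$ stabilizes $X$, the group scheme $\Stab(Y)$ is trivial.

\begin{lem}\label{quot}
Let $F'/F$ be an algebraically closed extension and let $a\in A(F')$. If torsion points are dense in $Y_{F'}-\pi(a)$, they are dense in $X_{F'}-a$.
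\end{lem}

\begin{proof}
We may assume $F'=F$ and $a=0$. The map $X\to Y$ is flat, hence open, so its fibers over torsion points have dense union. Each component of such a fiber is a coset $b+G$ of the semi-abelian variety $G=H^0_{\red}$, with $mb\in G(F)$ for some $m\geq1$. As $G(F)$ is divisible, we can choose $b$ to be torsion. Torsion points are dense in $G$, hence in $b+G$.
\end{proof}

\subsection{Models over a ring of power series}

Put $k=\ov\F_p$.

\begin{prop}\label{model}
Suppose that $\Stab(X)$ is trivial. After replacing $F$ by an algebraically closed extension, there are a subring $R=k[[t_1,\dots,t_e]]\subset F$ and a model $\mc X\subset\mc A$ over $R$ of the closed immersion $X\subset A$, with special fiber $X_0\subset A_0$, such that:
\begin{itemize}
\item[(a)] $\mc A$ is a smooth separated commutative group scheme of finite type, $A_0$ is connected, $[p]:\mc A\to\mc A$ is finite, and $\Ga\subset\mc A(R)$;
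\item[(b)] $\mc X$ is flat over $R$, and both $\mc X$ and $X_0$ are integral;
\item[(c)] $\bigcap_{x\in X_0(k)}(X_0-x)$ is the reduced point $0$;
\item[(d)] the group scheme $\mc A$ and its subscheme $\mc X$ come by base change from $\F_q[[t_1,\dots,t_e]]$, for some finite field $\F_q$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{stab} and noetherianity, there are $x_1,\dots,x_r\in X(F)$ with $\bigcap_i(X-x_i)=0$. Spread out $A$, $X$, the $x_i$ and generators of $\Ga$ over a finitely generated $\F_p$-algebra $B\subset F$. After inverting an element of $B$, the following hold \cite[\S\S6.9, 8, 9.7, 17.7]{EGA}. The ring $B$ is smooth over $\F_p$. The model of $A$ is a smooth separated commutative group scheme on which $[p]$ is finite. Both models are flat with geometrically integral fibers. Finally, the relation $\bigcap_i(X-x_i)=0$ holds over $B$.

The completion of $B$ at a maximal ideal has the form $\F_q[[t_1,\dots,t_e]]$, and $B$ injects into it. Base change to $R$ gives (a)--(d); the scheme $\mc X$ is integral because it is flat with integral generic fiber. It remains to replace $F$ by an algebraically closed field containing both $F$ and $\Frac R$ over $\Frac B$.
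\end{proof}

We fix such a model from now on. We write $\m$ for the maximal ideal of $R$, $K$ for its fraction field, and $U$ for the smooth locus of $X_0$, which is open and dense. We put
\[R_n=R/(t_1^{p^n},\dots,t_e^{p^n}),\]
so that $R_0=k$ and $R=\varprojlim R_n$. The group $\Gal(k/\F_q)$ acts on these rings through the coefficients. By (d), it acts on the groups $\mc A(R)$ and $\mc A(R_n)$, preserving $\mc X(R)$ and $\mc X(R_n)$.

\section{Horizontal lifts over a complete ring}

\subsection{Multiplication by \texorpdfstring{$p^n$}{p\^{}n}}

Fix $n\geq0$. In this section $t^\al$ runs over the monomials $t_1^{\al_1}\cdots t_e^{\al_e}$ with $0\leq\al_i<p^n$. They form a basis of $R$ over its subring $R^{p^n}$ of $p^n$-th powers, and hence a basis of $K$ over $K^{p^n}$.

\begin{lem}\label{frob}
Let $\ga\in\mc A(R)$, and let $\phi:\mc A\to\mc A$ be the finite morphism $y\mapsto\ga+p^ny$. For every affine open $V\subset\mc A$ and every $f\in\mc O(V)$, there are $g_\al\in\mc O(\phi^{-1}V)$ such that
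\begin{equation}\label{expand}
f\circ\phi=\sum_\al t^\al g_\al^{p^n}.
\end{equation}
\end{lem}

\begin{proof}
On a flat commutative group scheme in characteristic $p$, the morphism $[p]$ is the relative Frobenius followed by the Verschiebung \cite[Exp.~VII$_{\mathrm A}$, 4.3]{SGA3}. So the pull-back by $[p]$ of a function on an affine open set is an $R$-linear combination of $p$-th powers. By iteration, $f\circ\phi=\sum_i r_ih_i^{p^n}$ with $r_i\in R$ and $h_i\in\mc O(\phi^{-1}V)$. Write $r_i=\sum_\al t^\al r_{i\al}^{p^n}$ and take $g_\al=\sum_i r_{i\al}h_i$.
\end{proof}

The $p^n$-th power of an element of $R_n$ depends only on its constant term. So if $\wt y\in\mc A(R_n)$ lifts a point $y\in A_0(k)$ of $\phi^{-1}V$, then
\begin{equation}\label{value}
f(\ga+p^n\wt y)=\sum_\al t^\al g_\al(y)^{p^n}\quad\text{in }R_n.
\end{equation}
Taking $\ga=0$, we see that $p^n\wt y$ depends only on $y$. Lifts exist because $\mc A$ is smooth, so we obtain a Galois-equivariant homomorphism
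\[\mu_n:A_0(k)\to\mc A(R_n),\qquad y\mapsto p^n\wt y.\]
The reduction of $\mu_n(y)$ modulo $\m$ is $p^ny$; in particular $\Ker\mu_n$ is finite. The image of $\mu_{n+1}(y)$ in $\mc A(R_n)$ is $\mu_n(py)$.

\begin{defi}
Let $x\in X_0(k)$. A point $P\in\mc X(R_n)$ reducing to $x$ is a \emph{horizontal lift of level $n$} of $x$ if there is an irreducible closed subset $W\subset A_0$ such that
\begin{equation}\label{hor}
0\in W,\qquad x+p^nW=X_0,\qquad P+\mu_n(W(k))\subset\mc X(R_n).
\end{equation}
\end{defi}

\begin{exmp}
Let $\mc X$ be the line $au+bv=1$ in $\mathbb G_m^2$, with $a,b\in\F_q[[t]]^\times$. Here $\mu_n(y)$ is the constant point $y^{p^n}$, and $(u\,a(0)/a,\ v\,b(0)/b)$ is a horizontal lift of $(u,v)\in X_0(k)$ at every level. The ratio of two such lifts lies in $(k^\times)^2$, so it is a torsion point.
\end{exmp}

\subsection{Uniqueness of horizontal lifts}

\begin{prop}\label{unique}
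A point $x\in U(k)$ has at most one horizontal lift of level $n$.
\end{prop}

\begin{proof}
We first show that $x$ determines $W$. Dividing by the identity component of its kernel, write the isogeny $[p^n]$ of $A_0$ as $u\circ v$, with $v$ a homeomorphism and $u$ \'etale. As $X_0-x$ is smooth at $0$, so is $u^{-1}(X_0-x)$. Therefore $[p^n]^{-1}(X_0-x)$ has only one irreducible component through $0$, and its dimension is $\dim X_0$. A set $W$ as in \eqref{hor} lies in this component and has the same dimension, so the two are equal.

Every horizontal lift of $x$ is thus an $R_n$-point of one and the same closed subscheme
\[Z=\bigcap_{w\in W(k)}\bigl(\mc X_{R_n}-\mu_n(w)\bigr)\subset\mc A_{R_n}.\]
The special fiber of $Z$ is
\[\bigcap_{w\in W(k)}(X_0-p^nw)=x+\bigcap_{x'\in X_0(k)}(X_0-x'),\]
which is the reduced point $x$, by Proposition \ref{model}(c). So $Z$ is affine and $\mc O(Z)/\m\mc O(Z)=k$. Since $\m R_n$ is nilpotent, Nakayama's lemma shows that $R_n\to\mc O(Z)$ is surjective. Hence $Z$ has at most one $R_n$-point.
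\end{proof}

\subsection{Existence of horizontal lifts}

\begin{prop}\label{exist}
Suppose that $X\cap\Ga'$ is dense in $X$. For each $n$ there is $\ga\in\Ga$ such that every $x\in X_0(k)$ has a horizontal lift of level $n$ in the coset $\ga+\Img\mu_n$.
\end{prop}

\begin{proof}
B\'ezout's identity gives $\Ga'=\Ga+p^n\Ga'$, and $\Ga/p^n\Ga$ is finite. So $\Ga'$ is a finite union of cosets $\ga+p^n\Ga'$ with $\ga\in\Ga$. As $X$ is irreducible, one of them meets $X$ in a dense set. For this $\ga$, let $\phi$ be as in Lemma \ref{frob} and put
\[\Sigma=\{y\in\Ga'\mid\phi(y)\in X\}.\]
Let $\mc Y$ be the closure of the image of $\Sigma$ in $\mc A$. The map $\phi$ is closed and $X\to\mc X$ is dominant, so $\phi(\mc Y)=\mc X$. In particular the special fiber of $\mc Y$ maps onto $X_0$, and it has an irreducible component $Y$ with $\phi(Y)=X_0$. We claim that
\begin{equation}\label{claim}
\ga+\mu_n(w)\in\mc X(R_n)\quad\text{for all }w\in Y(k).
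\end{equation}

Let $V$ be an affine open neighborhood of $\phi(w)$ in $\mc A$, let $f\in\mc O(V)$ lie in the ideal of $\mc X$, and take $g_\al$ as in \eqref{expand}. For every $y\in\Sigma$ lying in $\phi^{-1}V$ we have
\[\sum_\al t^\al g_\al(y)^{p^n}=f(\phi(y))=0.\]
Multiplication by an integer prime to $p$ is \'etale, so $\Ga'\subset\mc A(K^\sep)$ and $g_\al(y)\in K^\sep$. The $t^\al$ are linearly independent over $(K^\sep)^{p^n}$, because this separable extension of $K^{p^n}$ is linearly disjoint from the purely inseparable extension $K$. Hence $g_\al(y)=0$ for all $\al$. By density, the $g_\al$ vanish on $\mc Y\cap\phi^{-1}V$, and in particular at $w$. Now \eqref{value} gives $f(\ga+\mu_n(w))=0$, which proves \eqref{claim}.

Given $x\in X_0(k)$, choose $w\in Y(k)$ with $\phi(w)=x$. Then $P=\ga+\mu_n(w)$ lifts $x$, and \eqref{hor} holds with $W=Y-w$.
\end{proof}

\section{A dense set of torsion points}

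Letting $n$ tend to infinity yields the points we are looking for.

\begin{thm}\label{section}
In the setting of Proposition \ref{model}, suppose that $X\cap\Ga'$ is dense in $X$. There is a map $s:U(k)\to\mc X(R)\subset X(F)$ such that:

$i)$ $s(x)$ reduces to $x$, and $s$ commutes with $\Gal(k/\F_q)$;

$ii)$ $s(x)-s(x')$ is a torsion point for all $x,x'\in U(k)$;

$iii)$ the image of $s$ is dense in $X$.
\end{thm}

\begin{proof}
$i)$ By Propositions \ref{unique} and \ref{exist}, each $x\in U(k)$ has exactly one horizontal lift $s_n(x)$ of level $n$. The image of $s_{n+1}(x)$ in $\mc X(R_n)$ is horizontal (replace $W$ by $pW$), so it equals $s_n(x)$. For $\sigma\in\Gal(k/\F_q)$, the point $\sigma s_n(x)$ is a horizontal lift of $\sigma x$ (replace $W$ by $\sigma W$), so it equals $s_n(\sigma x)$. We put
\[s(x)=(s_n(x))_n\in\varprojlim\mc X(R_n)=\mc X(R).\]

$ii)$ Choose a finite extension $\F$ of $\F_q$ over which $x$ and $x'$ are rational. Let $\sigma\in\Gal(k/\F)$ be the Frobenius, and let $N$ be the number of $\F$-points of $A_0$. Let $D_n$ be the group of elements of $\Img\mu_n$ fixed by $\sigma$. By Proposition \ref{exist} and $i)$,
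\[s_n(x)-s_n(x')\in D_n.\]
The homomorphism $\sigma-1$ maps $\mu_n^{-1}(D_n)$ into the finite group $\Ker\mu_n$, and its kernel has at most $N$ elements. Therefore
\[|D_n|\cdot|\Ker\mu_n|=|\mu_n^{-1}(D_n)|\leq N\cdot|\Ker\mu_n|,\]
that is, $|D_n|\leq N$. So $N!$ kills $s_n(x)-s_n(x')$ for every $n$, and hence it kills $s(x)-s(x')$.

$iii)$ The closure of a set of rational points commutes with extension of the base field, so it suffices to prove density in $\mc X_K$. Suppose this fails, and let $V\subset\mc X$ be an affine open set meeting $X_0$. Then there is a non-zero $f\in\mc O(V)$ with $f(s(x))=0$ for all $x\in(U\cap V)(k)$. The ideal $I=\m\mc O(V)$ is a proper ideal of a noetherian domain, so Krull's intersection theorem gives $j\geq0$ with $f\in I^j\setminus I^{j+1}$. Write $f=\sum_{|\beta|=j}t^\beta f_\beta$ with $f_\beta\in\mc O(V)$. For $x\in(U\cap V)(k)$,
\[0=f(s(x))\equiv\sum_{|\beta|=j}t^\beta f_\beta(x)\pmod{\m^{j+1}},\]
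so all the $f_\beta(x)$ are zero. These points $x$ are dense in the reduced scheme $X_0\cap V$, whence $f_\beta\in I$ for all $\beta$. Thus $f\in I^{j+1}$, a contradiction.
\end{proof}

The result announced in the introduction follows at once.

\begin{thm}\label{main}
Let $A$ be a semi-abelian variety over a field $L$ of characteristic $p>0$, let $X\subset A$ be a subvariety, and let $\Ga\subset A(L)$ be a finitely generated subgroup. Assume that, for every extension $L'/L$ and every $Q\in A(L')$, the torsion points of $A(L')$ lying on $X_{L'}+Q$ are not dense in $X_{L'}+Q$. Then $X\cap\Ga'$ is not dense in $X_{\ov L}$.
\end{thm}

\begin{proof}
Extend scalars to $F=\ov L$, and suppose that $X\cap\Ga'$ is dense. Let $\pi:A\to A/H$ and $Y=X/H$ be as in Section 1.1. Then $Y$ has trivial stabilizer, and $Y\cap\pi(\Ga)'$ is dense in $Y$ because it contains $\pi(X\cap\Ga')$. Apply Proposition \ref{model} and Theorem \ref{section} to $Y\subset A/H$ and $\pi(\Ga)$. We obtain an algebraically closed extension $L'$ of $F$ and a dense set of points of $Y_{L'}$, any two of which differ by a torsion point. Write one of them as $\pi(a)$ with $a\in A(L')$. Torsion points are then dense in $Y_{L'}-\pi(a)$, and so in $X_{L'}-a$ by Lemma \ref{quot}. This contradicts the hypothesis for $Q=-a$.
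\end{proof}

\begin{rem}
As in \cite{Cor}, the irreducibility of $X$ is needed: take $X=\{0,\ga\}$ with $\ga\in\Ga$ of infinite order. When $\Ga'$ consists of $L$-points, as it does for the models used in \cite{Cor}, it is enough to assume that $X$ is integral over $L$, since an integral $L$-scheme of finite type with dense rational points is geometrically integral.
\end{rem}

\end{document}
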